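\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\p}{\operatorname{p}}
\newcommand{\g}{\operatorname{g}}
\newcommand{\qQ}{\operatorname{q}_{\QQ}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Clt}[1]{\operatorname{Cl}(#1)_{\mathrm t}}
\newcommand{\no}[1]{$#1^o$}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title{Nonrational $\QQ$-Fano threefolds of Fano index $4$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

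\begin{abstract}
We prove that nonrational $\QQ$-Fano threefolds of Fano index $5$ have exactly four numerical types. In index $4$ there are exactly two such types for which twice the fundamental divisor moves.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{$\QQ$-Fano threefold} we mean a complex Fano threefold $X$ of Picard number one with terminal $\QQ$-factorial singularities. Let $A_X$ be an ample generator of the Weil divisor class group $\Cl(X)$ modulo torsion. The \emph{index} $\qQ(X)$ is defined by $-K_X\equiv\qQ(X)A_X$. Put
\[
\p_n(X):=\max\{h^0(X,D)\mid D\equiv nA_X\},\qquad \g(X):=h^0(X,-K_X)-2.
\]

Prokhorov proved that $X$ is rational if $\qQ(X)\ge8$ \cite{P22}. For smaller index, the main theorem of \cite{I} deduces rationality from lower bounds on the numbers $\p_n(X)$. It requires $\p_1(X)\ge2$ in index $4$. In index $5$ it requires $\p_2(X)\ge2$ and has one exception. Together with the sequel \cite{II}, this gives the following.

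\begin{theorem}[\cite{P22}, {\cite[Theorem~1.2]{I}}, {\cite[Theorem~1.5]{II}}]\label{thm:old}
Let $X$ be a nonrational $\QQ$-Fano threefold with $\qQ(X)\ge4$. Then $\qQ(X)\in\{4,5,7\}$ and $\p_1(X)\le1$. If $\qQ(X)=5$ and $\p_2(X)\ge2$, then $X$ is a hypersurface $X_{10}\subset\PP(1,2,3,4,5)$. If $\qQ(X)=7$, then $\p_1(X)=0$, $\p_3(X)\le1$, and $X$ is birational to such a hypersurface.
\end{theorem}

We remove the hypothesis on $\p_2(X)$ in index $5$, and we replace $\p_1(X)$ by $\p_2(X)$ in index $4$. In both cases the list of exceptions is exact.

\begin{theorem}\label{thm:main}
Let $X$ be a $\QQ$-Fano threefold such that either $\qQ(X)=5$, or $\qQ(X)=4$ and $\p_2(X)\ge2$. Then $X$ is rational, unless $\Cl(X)\simeq\ZZ$ and the invariants of $X$ appear in the following table.
\begin{center}\rm
\begin{tabular}{|c|c|l|c|c|l|}
\hline
&$\qQ(X)$&basket&$A_X^3$&$\g(X)$&family\\\hline
(a)&$5$&$(2^2,3,4)$&$1/12$&$5$&$X_{10}\subset\PP(1,2,3,4,5)$\\
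(b)&$5$&$(4,7)$&$1/28$&$2$&$X_{15}\subset\PP(1,3,4,5,7)$\\
(c)&$5$&$(2,4,9)$&$1/36$&$1$&Pfaffians in $\PP(1,4,5,6,7,8,9)$\\
(d)&$5$&$(2,7,8)$&$1/56$&$1$&$X_{10,15}\subset\PP(2,3,5,5,7,8)$\\\hline
(e)&$4$&$(3^2,5)$&$2/15$&$4$&$X_{6,8}\subset\PP(1,2,3,3,4,5)$\\
(f)&$4$&$(3,7)$&$2/21$&$3$&$X_{8,10}\subset\PP(1,2,3,4,5,7)$\\\hline
\end{tabular}
\end{center}
Conversely, a very general member of each of the six families is a nonrational $\QQ$-Fano threefold with the invariants shown.
\end{theorem}

\begin{corollary}
A $\QQ$-Fano threefold $X$ is rational if $\qQ(X)\ge4$ and $\p_2(X)\ge3$, or if $\qQ(X)=5$ and $\g(X)\notin\{1,2,5\}$.
\end{corollary}

Nonrationality in (a) and (b) is due to Okada \cite{Ok}. Family (c) is defined in Section~\ref{sec:ex}. Our classification is numerical: in rows (b)--(f) we do not prove that every nonrational threefold with these invariants belongs to the given family. The case $\qQ(X)=4$, $\p_2(X)\le1$ is not settled here.

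We use the Sarkisov links of Alexeev \cite{Al} and Prokhorov \cite{P10,I}. When $X$ has few sections of low degree, these links can end on threefolds of small index, possibly with torsion in the class group. We control them by a lower bound for the degree of the target (Proposition~\ref{prop:vol}) and by a restriction on links that create torsion (Proposition~\ref{prop:tors}). More on threefolds with torsion can be found in \cite[\S5]{II} and \cite{Kh}. Some results quoted from \cite{I,II} rest on computer searches; our own calculations need no computer.

\section{Preliminaries}

\subsection{Notation}
We write $q=\qQ(X)$, $A=A_X$ and $h_k=h^0(X,kA)$. The class $A$ is chosen so that $-K_X\sim qA$ whenever this is possible. It is always possible for $q=5$ \cite[Proposition~3.2]{I}. The torsion subgroup of $\Cl(X)$ is $\Clt X$, and $\B(X)$ is the basket of $X$ \cite{YPG}.

Let $\frac1r(w,r-w,1)$ be a point of $\B(X)$. If $-K_X\sim qA$, then $r$ is prime to $q$. In this case we denote the point by $r_b$, where $qbw\equiv\pm1 \pmod r$ and $0<b\le r/2$. The subscript $1$ is omitted. The only extremal blowup of such a quotient singularity is the weighted blowup with weights $\frac1r(w,r-w,1)$ \cite{Ka}. It has discrepancy $1/r$, and $E^3=r^2/(w(r-w))$.

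\subsection{Riemann--Roch}
Let $D$ be a Weil divisor, with $D\sim i_PK_X$ at $P\in\B(X)$. Put $F_r(x)=\bar x(r-\bar x)/(2r)$, where $\bar x$ is the residue of $x$ modulo $r$. Reid's formula \cite{YPG} gives
\begin{equation}\label{eq:RR}
\chi(D)-\chi(D+K_X)=2-\tfrac12K_X\cdot D^2-\sum_PF_r(i_Pw^{-1}).
\end{equation}
Suppose that $-K_X\sim qA$ with $q\ge3$. In the manner of \cite{CC}, put $\sigma=\sum b$ and $\delta=qA^3+\sum b^2/r$. By the Kawamata--Viehweg vanishing, for $k\ge1$ we get
\begin{equation}\label{eq:h}
h_k-h_{k-q}=2+\frac{\delta k^2-\sigma k}2-\sum_P\sum_{j\ge1}\max(0,kb-jr).
\end{equation}
In particular, $\sigma=h_2-4h_1+6$ and $\delta=h_2-2h_1+2$.

Every $\QQ$-Fano threefold satisfies the inequality of Liu and Liu \cite{LL}:
\begin{equation}\label{eq:KM}
0<q^3A^3<3\Bigl(24-\sum_P\bigl(r-\tfrac1r\bigr)\Bigr).
\end{equation}
Let $T\in\Cl(X)$ have order $2$ or $3$. Summing over the basket points at which $T$ is not Cartier, we have \cite[Proposition~2.9]{P10}
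\begin{equation}\label{eq:T}
\textstyle\sum r=16\quad\text{or}\quad\sum r=18,\quad\text{respectively}.
\end{equation}

Besides Theorem~\ref{thm:old} we need the following facts.

\begin{theorem}[{\cite[Propositions~3.4, 6.4, 8.1]{I}}, {\cite[Table~1]{II}}]\label{thm:known}
Let $X$ be a nonrational $\QQ$-Fano threefold.
\begin{enumerate}
\item If $q=2$ and $X$ is not Gorenstein, then $\p_1(X)\le3$.
\item If $q=3$, then $\p_1(X)\le2$. Equality implies $\Clt X=0$ and $A^3\le10/17$.
\item If $q=3$, then $|\Clt X|\le3$. If $q=4$, then $|\Clt X|\le2$.
\item If $q=7$, then $\Clt X=0$, and $\B(X)$, $A^3$, $(h_1,\dots,h_5)$ are one of
\[
\begin{array}{lll}
(2^3,3,4,5),&1/60,&(0,1,1,2,2);\\
(3,8,9),&1/72,&(0,0,1,1,2);\\
(2^3,5,8),&1/40,&(0,1,1,2,3).
\end{array}
\]
Here only the indices of the basket points are listed.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:deg}
Let $X$ be a nonrational $\QQ$-Fano threefold. If $q=2$, then $A^3\le3$. If $q=4$, then $A^3<3/7$.
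\end{lemma}

\begin{proof}
Del Pezzo threefolds of degree at least $4$ are rational. So we may assume that $\p_1(X)\le3$ if $q=2$. If $q=4$, then $\p_1(X)\le1$.

Put $T=K_X+qA$ and average \eqref{eq:RR} over the classes $D\in A+\ZZ T$. For these the left hand side is $h^0(D)$. If $r$ is odd, then $F_r\le\frac18(r-\frac1r)$. If $r$ is even, then $T$ is locally an odd multiple of $K_X$, so the residues come in pairs $x$, $x+r/2$. The mean of $F_r$ over such a pair is at most $3r/32\le\frac18(r-\frac1r)$. Hence
\[
\textstyle\sum(r-\frac1r)\ge8\bigl(2+\frac q2A^3-\p_1(X)\bigr).
\]
Now apply \eqref{eq:KM}.
\end{proof}

\begin{lemma}[cf. \cite{dFF}]\label{lem:spec}
Suppose that a very general fiber of a flat projective family of threefolds over an irreducible base is rational. Then every rationally connected component of multiplicity one of any fiber is rational.
\end{lemma}

\begin{proof}
The component is ruled by Matsusaka's theorem \cite[IV.1.6]{Ko}. A ruled rationally connected threefold is rational.
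\end{proof}

\section{Sarkisov link}

\subsection{Set-up}\label{setup}
We recall the construction of \cite[\S\S4--5]{I}. Let $X$ be a nonrational $\QQ$-Fano threefold, and let $\MMM=|nA|$ be a nonempty linear system without fixed components. Suppose that $\MMM\sim-mK_X$ near a point of index greater than $m$, and that $qm>n$. The canonical threshold $c$ of $(X,\MMM)$ is at most $1/m$ \cite[Lemma~4.2]{P10}. Hence $-(K_X+c\MMM)$ is ample. This is all that the construction needs, so we allow $n>q$. We obtain a link
\[
X\xleftarrow{\ f\ }\tilde X\dashrightarrow\bar X\xrightarrow{\ \bar f\ }\hat X.
\]
Here $f$ is an extremal blowup, crepant for $K_X+c\MMM$, with exceptional divisor $E$ of discrepancy $\alpha$. The middle map is an isomorphism in codimension one, and $\bar f$ is an extremal Mori contraction. Tildes, bars and hats denote proper transforms.

Define a surjection $\ell\colon\Cl(\tilde X)=\Cl(\bar X)\to\ZZ$ as follows. If $\bar f$ is birational, then $\hat X$ is a nonrational $\QQ$-Fano threefold, and $\bar f_*D\equiv\ell(D)\hat A$ with $\hat A=A_{\hat X}$. If $\bar f$ is a fibration, then $\ell$ is given by restriction to a general fiber. Put $\hat q=\ell(-K_{\tilde X})$ and $e=\ell(E)>0$. For a fibration $\hat q=1$ \cite[Lemma~5.1]{I}. Thus always $\hat q\in\{1,2,3,4,5,7\}$.

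If $|kA|\ne\varnothing$, let $\beta_k$ be its multiplicity along $E$, and let $s_k\ge0$ be the value of $\ell$ on its proper transform. Put $\kappa_k=q\beta_k-k\alpha$, $s=s_n$ and $\kappa=\kappa_n$. Then
\begin{equation}\label{eq:main}
k\hat q=qs_k+\kappa_ke,\qquad \kappa_k\ge-k\alpha,\qquad \kappa\ge(qm-n)\alpha.
\end{equation}
If $s=0$, then $\bar f$ is a fibration. Together with Theorem~\ref{thm:old} and Theorem~\ref{thm:known}(iv) this gives
\begin{equation}\label{eq:s}
s\ge1\ \text{ if }\hat q\ge2,\qquad s\ge2\ \text{ if }\hat q\ge4,\qquad s\ge4\ \text{ if }\hat q=7.
\end{equation}
Suppose that $-K_X\sim qA$. Then $\kappa_k\in\ZZ$. If moreover $f(E)$ is a point of index $r$ and $\alpha=1/r$, then
\begin{equation}\label{eq:cong}
r\kappa_k\equiv-k,\qquad r\hat q\equiv-e\pmod q.
\end{equation}
The second congruence needs only $-K_X\equiv qA$, because $r\hat q+e=q\,\ell(rf^*A)$. The equality in \eqref{eq:main} and the first congruence also apply to single members of $|kA|$. If $\Clt X=0$, then $q\Cl(\tilde X)\subset\ZZ K_{\tilde X}+\ZZ E$, so $\gcd(\hat q,e)$ divides $q$.

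In the birational case let $\bar F$ be the $\bar f$-exceptional divisor and $a$ its discrepancy. Let $F\equiv dA$ be its transform on $X$, and put $N=|\Clt{\hat X}|$. Computing the order of $\Cl(\bar X)/\langle\bar E,\bar F\rangle$ in two ways, we get
\begin{equation}\label{eq:N}
eN=d\,|\Clt X|.
\end{equation}
Finally, put
\[
\mu=\ell(f^*A)=\frac{\hat q+\alpha e}{q},\qquad\text{and in the birational case}\quad \theta=\frac{q+ad}{\hat q}.
\]
The transform of $\bar f^*\hat A$ on $X$ is numerically $\theta A$. Hence, if $D\equiv kA$ is a prime divisor other than $F$, then $\hat D$ has multiplicity $(\theta\ell(\bar D)-k)/d$ along $\bar F$. Therefore
\begin{equation}\label{eq:theta}
\theta\ge k/\ell(\bar D).
\end{equation}
Similarly, $\hat E$ has multiplicity $\theta e/d$ along $\bar F$.

\begin{lemma}\label{lem:fib}
Suppose that $\Clt X=0$, $e=1$ and $\bar f$ is a fibration. Then push-forward to $X$ identifies the group $\ker\ell$ of vertical classes with $\Cl(X)$. If $\hat X$ is a surface, then $h_1\ge1$ and $h_2\ge2$. If moreover $h_1=1$, $1\le k\le3$ and $s_k=0$, then $h_k=k$.
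\end{lemma}

\begin{proof}
The first assertion holds because $\Cl(\tilde X)=\ker\ell\oplus\ZZ E$. If $\hat X$ is a surface, then $\ker\ell=\bar f^*\Cl(\hat X)$. Let $L$ be the ample generator of $\Cl(\hat X)$. Then $h_k\ge h^0(kL)$, with equality if $s_k=0$. By \cite[\S2.4 and \S4]{I}, the values of $h^0(kL)$ for $k=1,2,3$ are $(3,6,10)$, $(2,4,6)$ or $(1,2,3)$.
\end{proof}

If $\hat X$ is a curve, then the fibers of $\bar f$ are irreducible, though possibly multiple.

The next proposition compares intersection numbers on the two sides of the link. Comparisons of this kind go back at least to Takagi \cite{Ta}. We do not assume that $-K_{\tilde X}$ is nef.

\begin{proposition}\label{prop:vol}
Suppose that $f(E)$ is a point. If $\bar f$ is a fibration, then $e^3A^3\le\mu^3E^3$. If $\bar f$ is birational, then
\begin{equation}\label{eq:V1}
\frac{\mu^2}{A^3}\ge\frac{\theta}{\hat A^3}+\frac{e^3}{(\mu-1/\theta)E^3},
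\end{equation}
and consequently
\begin{equation}\label{eq:V2}
\sqrt{\mu^3/A^3}\ \ge\ \sqrt{1/\hat A^3}+\sqrt{e^3/E^3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar H$ be the pull-back of an ample class on $\hat X$. We claim that
\begin{equation}\label{eq:Hodge}
\tilde D^2\cdot\tilde H\le\bar D^2\cdot\bar H
\end{equation}
for every real divisor class $\tilde D$. Take a common resolution $u\colon W\to\tilde X$, $\bar u\colon W\to\bar X$. The maps $u$ and $\bar u$ have the same exceptional divisors. Write $u^*\tilde D=\bar u^*\bar D+G$ with $G$ exceptional. By the projection formula,
\[
\tilde D^2\cdot\tilde H=(u^*\tilde D)^2\cdot\bar u^*\bar H=\bar D^2\cdot\bar H+G^2\cdot\bar u^*\bar H.
\]
On a general member of a free multiple of $\bar u^*\bar H$, the divisor $G$ restricts to a combination of contracted curves. So the last term is nonpositive, which proves the claim.

For a fibration, $\tilde H$ is a positive multiple of $f^*A-(\mu/e)E$ and $\bar H^3=0$. It suffices to take $\tilde D=\tilde H$.

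In the birational case take $\bar H=\bar f^*\hat A$. Then $\tilde H\equiv\theta f^*A-(y/e)E$, where $y=\theta\mu-1>0$. Apply \eqref{eq:Hodge} to $\tilde D=f^*A-xE$. Since $\bar F\cdot\bar H^2=0$ and $\bar F^2\cdot\bar H\le0$, we obtain
\[
\theta A^3\le(\mu-ex)^2\hat A^3+(y/e)x^2E^3.
\]
The minimum of the right hand side over $x$ is $\mu^2\bigl(1/\hat A^3+e^3/(yE^3)\bigr)^{-1}$. This gives \eqref{eq:V1}, which can be rewritten as
\[
\frac{\mu^3}{A^3}\ge(1+y)\Bigl(\frac1{\hat A^3}+\frac{e^3}{yE^3}\Bigr).
\]
Now \eqref{eq:V2} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:tors}
Suppose that $\Clt X=0$, $\bar f$ is birational, $\hat q\ge2$ and $N>1$. Let $k$ be such that
\[
j:=h_k-h_{k-d}\ge2\qquad\text{and}\qquad v:=(\theta s_k-k)/d<a.
\]
Then $v\ge j-1$, the numbers $\theta$ and $Nv$ are integers, and
\[
(N,a)=(2,3/2),\quad(2,5/2)\quad\text{or}\quad(3,4/3).
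\]
The second case does not occur for $\hat q=3$.
\end{proposition}

Since $a=(\theta\hat q-q)/d$, the hypothesis $v<a$ holds whenever $k>q$ and $s_k\le\hat q$.

\begin{proof}
The group $\Cl(\bar X)$ is free, so $\Clt{\hat X}$ is cyclic, and the pull-back of a nonzero torsion class has a nonintegral coefficient along $\bar F$. Hence $Q=\bar f(\bar F)$ is a point at which no such class is Cartier. Let $\hat r$ be its index, and write $a=\hat a/\hat r$. Near $Q$ every Weil divisor on $\hat X$ is linearly equivalent to a multiple of $K_{\hat X}$. It follows that $N\mid\hat r$ and $\gcd(\hat a,N)=1$.

There is a $j$-dimensional space of sections of the transform of $|kA|$ on $\bar X$ such that no nonzero element vanishes on $\bar F$. On $\hat X$ all its nonzero elements have multiplicity exactly $v\in\frac1{\hat r}\ZZ$ along $\bar F$. As $j\ge2$, one of them vanishes at $Q$. Thus $0<v<a$, and so $\hat a\ge2$.

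Let $\nu$ be the number of basket points of $Q$. We first bound $\nu$ for $\hat r\le3$.

Let $\hat r=2$, and let $T$ be the class of order $2$. We have $\chi(-\hat A)=\chi(-\hat A+T)=0$. Consider the basket points where $T$ is not Cartier. In Reid's formula, those of index $2$ contribute $\pm1/8$ to the difference of these two numbers, and those of index $4$ contribute $\pm1/4$. The $\nu$ points of $Q$ contribute with the same sign. By \eqref{eq:T}, either $\nu\le4$, or $\nu=5$ and $\hat X$ has a point of index $6$. The latter is impossible for $\hat q=3$, since then $-K_{\hat X}$ is divisible by $3$ in $\Cl(\hat X)$.

Let $\hat r=3$, and choose a torsion class $T$ with $T\sim K_{\hat X}$ at $Q$. The local terms of $\chi(T)=0$ sum to $-1$. Each point of $Q$ contributes $-2/9$. If $\nu\ge5$, then by \eqref{eq:T} any other contributing point has index $3$, so it contributes $-1/9$ or $-2/9$. This is impossible. Hence $\nu\le4$.

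Now we apply Kawakita's classification \cite[Theorems~1.1 and~1.2]{Kk}. We know that $\hat a\ge2$, and that $\hat a$ is odd if $\hat r=2$. So $Q$ is of type $\mathrm{cD}/2$ or $\mathrm{cA}/\hat r$. In the first case the equation of $Q$ vanishes to order at least $2\hat a$ on the fixed axis. Then $\nu\ge6$, a contradiction. In the second case $\bar f$ is the weighted blowup of
\[
\{x_1x_2+g(x_3^{\hat r},x_4)=0\}/\boldsymbol\mu_{\hat r}
\]
with weights $(r_1/\hat r,\,r_2/\hat r,\,a,\,1)$. Here $\hat a\hat r$ divides $r_1+r_2$, and $g$ has weighted order $(r_1+r_2)/\hat r$. In particular, $\nu=\operatorname{ord}g(0,x_4)\ge\hat a$.

We may assume that $r_2\ge r_1$. Then $x_2$ has weight at least $a$. A monomial of weight $v<a$ therefore involves only $x_1$ and $x_4$, and it is determined by the exponent of $x_4$. Hence $j\le v+1$. It follows that $a>v\ge1$, so $\nu\ge\hat a>\hat r$. This contradicts \eqref{eq:KM} if $\hat r\ge5$, and \eqref{eq:T} if $\hat r=4$. So $\hat r=N\le3$, and the bounds on $\nu$ leave the listed cases. Finally, $\theta/N$ is the multiplicity of $\hat E$, so $\theta\in\ZZ$.
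\end{proof}

We also need to discard one row of Theorem~\ref{thm:known}(iv).

\begin{lemma}[cf. {\cite[\S7]{II}}]\label{lem:7}
A nonrational $\QQ$-Fano threefold of index $7$ has $A^3\le1/60$ and $h_k\le2$ for $k\le5$.
\end{lemma}

\begin{proof}
Suppose that $\B(X)=(2^3,5,8)$, and take $\MMM=|4A|$. The point of index $8$ gives $m=4$, so $\kappa\ge24\alpha\ge3$. By \eqref{eq:s} the triple $(\hat q,s,\kappa e)$ is one of
\[
(1,0,4),\quad(2,1,1),\quad(3,1,5),\quad(4,2,2),\quad(5,2,6).
\]
So $\alpha\le1/4$ and $f(E)$ has index $5$ or $8$. Now \eqref{eq:cong} gives $\kappa=3$, $e=2$, $\hat q=5$ and $s=2$. By Theorem~\ref{thm:old} we have $\hat X=X_{10}$. Hence $d=2$ and $\hat\MMM=|2\hat A|$. This system contains $2\hat D$, where $\hat D\in|\hat A|$. The transform of $\hat D$ on $X$ is a prime divisor $D\sim kA$ with $k\le2$ and $D\ne F$. This contradicts $h_1=0$, $h_2=1$.
\end{proof}

\section{$\QQ$-Fano threefolds with $\qQ(X)=5$}

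In this section we prove the first assertion of Theorem~\ref{thm:main} for $q=5$. By Theorem~\ref{thm:old} we may assume that $\p_2(X)\le1$. The following list is derived in the Appendix.

\begin{proposition}\label{prop:list}
If $q=5$ and $h_2\le1$, then $X$ has one of the following types.
\begin{center}\rm\small
\begin{tabular}{|c|l|c|l||c|l|c|l|}
\hline
&$\B(X)$&$A^3$&$h_1,h_2,\dots$&&$\B(X)$&$A^3$&$h_1,h_2,\dots$\\\hline
(b)&$(4,7_2)$&$1/28$&$1,1,2,3$&(d)&$(2,7_3,8_3)$&$1/56$&$0,1,1,1$\\
(c)&$(2,4,9)$&$1/36$&$1,1,1,2$&\no8&$(2^3,3^3,7)$&$1/14$&$0,1,2,3$\\
\no1&$(2,4,14)$&$1/28$&$1,1,1,2$&\no9&$(2^4,3^2,8)$&$1/24$&$0,1,1,2,3,5$\\
\no2&$(2,9^2)$&$1/18$&$1,1,1,2$&\no{10}&$(2^3,3^2,4,6)$&$1/12$&$0,1,2,4$\\
\no3&$(4,7,9)$&$25/252$&$1,1,2,4$&\no{11}&$(7_3,11_4)$&$4/77$&$0,1,2,2$\\
\no4&$(7_2,9)$&$4/63$&$1,1,2,3$&\no{12}&$(2,3,4,6,7_2)$&$1/28$&$0,0,1,2,3,4$\\
\no5&$(7_2,14)$&$1/14$&$1,1,2,3$&\no{13}&$(2,3,7,11_3)$&$19/462$&$0,0,1,2,3,4$\\
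\no6&$(4^2,7)$&$1/14$&$1,1,2,4$&\no{14}&$(2,3^2,7,7_2)$&$1/42$&$0,0,1,1,2,3$\\
\no7&$(4^2,12)$&$1/12$&$1,1,2,4$&\no{15}&$(2^2,8,11_3)$&$1/88$&$0,0,0,1,1,1,2$\\\hline
\end{tabular}
\end{center}
\end{proposition}

In particular, every nonrational $\QQ$-Fano threefold of index $5$ has $A^3<1/10$. By \cite[Proposition~3.1]{I}, torsion can occur only for the types \no1, \no2 and \no7. Its order is then $2$, $3$ and $2$, respectively, and the member of $|A|$ is the only effective divisor numerically equivalent to $A$. The values $h_k$ now show that the systems $\MMM$ chosen below have no fixed components.

\subsection{Reductions}\label{red}
Suppose that $X$ is nonrational and has one of the types \no1--\no{15}. By Sano's theorem \cite{Sa}, $X$ deforms to a Fano threefold whose singularities are cyclic quotients and points of type $A_{1,2}/4$. The latter are special $\mathrm{cAx}/4$ points. A very general such deformation is $\QQ$-factorial \cite[12.1.10]{KM} and has Picard number one. The class $A$ deforms and the basket is preserved, so the type is unchanged. The deformation is nonrational by Lemma~\ref{lem:spec}, and we replace $X$ by it. By \cite{Ka,Kk}, in every link either $\alpha\ge1$, or $f(E)$ is a point of index $r>1$ and $\alpha=1/r$.

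The links in the next table do not exist. In each row, the lower bound for $\hat A^3$ is \eqref{eq:V2} with $\mu=(\hat q+e/r)/5$, rounded down. The upper bound comes from Lemmas~\ref{lem:deg} and~\ref{lem:7}, Theorem~\ref{thm:known}(ii), or the bound $1/10$ above.
\begin{center}
\begin{tabular}{|l|c|c|l|c|c|}
\hline
type&$r$&$E^3$&$(\hat q,e)$&$\hat A^3\ge$&$\hat A^3\le$\\\hline
\no6, \no8&$7$&$49/12$&$(2,1)$&$3.2$&$3$\\
\no7&$12$&$144/35$&$(2,1)$&$5.1$&$3$\\
&&&$(4,2)$&$0.64$&$3/7$\\
\no9&$8$&$64/15$&$(4,3)$&$0.44$&$3/7$\\
&&&$(5,5)$&$5.3$&$1/10$\\
&&&$(7,4)$&$0.038$&$1/60$\\
\no{10}&$6$&$36/5$&$(3,2)$ with $s=1$&$1.4$&$10/17$\\
\no{11}&$11$&$121/30$&$(3,2)$ with $s=1$&$1.4$&$10/17$\\
\no{14}&$7$&$\le49/10$&$(5,5)$&$0.12$&$1/10$\\
&&&$(7,6)$&$0.026$&$1/60$\\\hline
\end{tabular}
\end{center}

\subsection*{Cases \no1--\no7}
Take $\MMM=|4A|$. The points of index $7$, $9$, $12$, $14$ give $m=5$, $8$, $8$, $12$. So $\kappa\ge21\alpha$, and $\kappa\ge36\alpha$ except in case \no6. Since $|A|\neq\varnothing$, we have $4\kappa_1\ge\kappa>0$.

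If $s_1>0$, then $\hat q=7$ and $s_1=1$, which contradicts $\p_1(\hat X)=0$. Hence $s_1=0$ and $\hat q=\kappa_1e$. In the birational case $d=1$, so $e\le3$ by \eqref{eq:N}. Thus $\hat q=7$ would force $e=1$, with the same contradiction. Therefore $\hat q\le5$, $\kappa\le20$ and $\alpha<1$. By \eqref{eq:cong} we have $\kappa_1\in\{1,2\}$. Also $5s=(4\kappa_1-\kappa)e$.

If $\kappa_1=2$, then $s>0$, so $\kappa=3$. The bounds on $\kappa$ leave case \no6 with $r=7$ and case \no7 with $r=12$. Here $\hat q=2e$, and $e=1$ in case \no6. These links are excluded by \ref{red}.

So $\kappa_1=1$, $\kappa=4$ and $s=0$. Thus $\bar f$ is a fibration, $e=1$ and $r\in\{9,14\}$. By \eqref{eq:T} no nonzero torsion class is Cartier at $f(E)$. Hence $\Cl(\tilde X)$ is torsion free, and so is $\Cl(X)\simeq\ker\ell$. By Lemma~\ref{lem:fib}, $\hat X$ is a curve.

In cases \no3--\no5 we have $s_3=0$ by \eqref{eq:main}. Then both $|3A|$ and $|4A|$ are composed of fibers. This forces $h_1\ge2$, a contradiction.

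In cases \no1 and \no2, the system $\bar\MMM$ is the pencil of fibers. Let $\Phi$ be a general fiber. Put $k=9$ in case \no1 and $k=8$ in case \no2. Then $s_k\le1$ by \eqref{eq:main}. Restricting $|kA|$ to $\Phi$, we get
\[
K_\Phi^2+1=h^0(\Phi,-K_\Phi)\ge h_k-h_{k-4}.
\]
By \eqref{eq:h} the right hand side is $9-3=6$ in case \no1 and $11-2=9$ in case \no2. A del Pezzo fibration of degree at least $5$ over $\PP^1$ is rational. This is a contradiction.

\medskip
It follows that a nonrational $\QQ$-Fano threefold of index $5$ has no torsion in its class group. In the remaining cases $\Clt X=0$ and $h_1=0$. So in the birational case $d\ge2$ and $N=d/e$. Moreover,
\begin{equation}\label{eq:ed}
e=d\ge2\qquad\text{if $\hat q\ge5$ or $(\hat q,s)=(3,1)$.}
\end{equation}

\subsection*{Cases \no8, \no9, \no{12}, \no{13}}
Take $\MMM=|4A|$. By \eqref{eq:s} the triple $(\hat q,s,\kappa e)$ is one of
\begin{gather*}
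(1,0,4),\quad(2,1,3),\quad(3,1,7),\quad(3,2,2),\quad(4,2,6),\\
(4,3,1),\quad(5,2,10),\quad(5,3,5),\quad(7,4,8),\quad(7,5,3).
\end{gather*}
Hence $\kappa\le6$ by \eqref{eq:ed}.

In cases \no8, \no{12} and \no{13} we have $\kappa\ge21\alpha$. By \eqref{eq:cong}, either $r=7$ and $\kappa=3$, or $r\in\{6,11\}$ and $\kappa=6$. In the second situation $(\hat q,e)=(4,1)$ and $N=d\ge3$. This contradicts Theorem~\ref{thm:known}(iii). In the first, $(\hat q,e)=(2,1)$, by \eqref{eq:ed} and because $\gcd(\hat q,e)$ divides $5$. Case \no8 is then excluded by \ref{red}. In cases \no{12} and \no{13} we have $N=d\ge3$, $\kappa_6\ge2$ and $s_6\le2$. Proposition~\ref{prop:tors} applies with $k=6$ and $j\ge3$. It gives $a>2$, so $N=2$, a contradiction.

In case \no9 we have $\kappa\ge16\alpha$. By \eqref{eq:cong}, $r=8$ and $\kappa=2$. In view of \ref{red}, the pair $(\hat q,e)$ is $(1,2)$ or $(3,1)$. The first gives $s_3<0$, because $\kappa_3\ge4$. For the second, $N>1$, $\kappa_6\ge3$ and $s_6\le3$. Proposition~\ref{prop:tors} with $k=6$ and $j\ge3$ gives $a=5/2$. This is impossible for $\hat q=3$.

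\subsection*{Cases \no{10}, \no{11}}
Take $\MMM=|3A|$. Then $\kappa\ge12\alpha$ and $\kappa\ge22\alpha$, respectively, so $\kappa\ge2$. By \eqref{eq:s} and \eqref{eq:ed},
\[
(\hat q,s,\kappa,e)=(1,0,3,1),\quad(3,1,2,2)\quad\text{or}\quad(4,2,2,1).
\]
In the first case $\hat X$ is a curve by Lemma~\ref{lem:fib}, and $\bar\MMM$ is the pencil of fibers. Since $s_2=0$, some member of $|3A|$ is a multiple of the prime divisor in $|2A|$. This is absurd.

In the second case $r\in\{6,11\}$ by \eqref{eq:cong}, and \ref{red} applies.

In the third case $N=d=2$ by Theorem~\ref{thm:known}(iii), and $\theta\ge3/2$ by \eqref{eq:theta}. For $k=3$ we have $j=2$ and $v=\theta-3/2<a=2\theta-5/2$. By Proposition~\ref{prop:tors}, $\theta$ is an integer and $v\ge1$. Then $a\ge7/2$, which contradicts the same proposition.

\subsection*{Case \no{14}}
Take $\MMM=|6A|$, so that $\kappa\ge14\alpha$. By \eqref{eq:cong}, either $\kappa\ge7$, or $\kappa=2$ and $r=7$.

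Suppose that $e\le2$. Then $\kappa e\notin\{1,6\}$, so $\hat q\ge2$ and $\bar f$ is birational. Since $d\ge3$, we have $N>1$. Hence $\hat q\le4$ and $s\le\hat q$. Proposition~\ref{prop:tors} applies with $k=6$, and $(e,d)$ is $(1,3)$, $(2,4)$ or $(2,6)$. Here $j=2$, $3$, $2$, respectively, so $(v,a)=(1,4/3)$, $(2,5/2)$, $(1,4/3)$. Therefore
\[
(\theta s,\theta\hat q)=(6+vd,\ 5+ad)=(9,9),\quad(14,15)\quad\text{or}\quad(12,13).
\]
Since $\theta\in\ZZ$ and $2\le\hat q\le4$, we get $s=\hat q=3$ and $e=1$. Then $\kappa=3$, a contradiction.

So $e\ge3$. If $\kappa\ge7$, then \eqref{eq:s} leaves only $\hat q=7$, $s=4$. This contradicts Lemma~\ref{lem:7}, because $h_6=3$. Thus $r=7$, and $f$ has weights $\frac17(3,4,1)$ or $\frac17(2,5,1)$. Only one monomial has weight $1/7$. So some member of the pencil $|5A|$ has multiplicity at least $8/7$ along $E$. Applying \eqref{eq:main} to this member, we get $\hat q\ge e$. By \eqref{eq:cong}, the pair $(\hat q,e)$ is $(5,5)$ or $(7,6)$. Both are excluded by \ref{red}.

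\subsection*{Case \no{15}}
Take $\MMM=|7A|$, so that $\kappa\ge33\alpha$. By \eqref{eq:cong} there are three possibilities: $r=11$ and $\kappa\in\{3,8,\dots\}$; $r=8$ and $\kappa\in\{6,11,\dots\}$; or $\alpha\ge1/2$ and $\kappa\ge17$. In particular $\kappa e\notin\{2,7\}$. So $\hat q\ge2$, the contraction $\bar f$ is birational, and $d\ge4$.

If $\kappa\ge17$, then either $e=1$ and $\hat q\ge4$, or $e=2$ and $\hat q=7$. In both cases $N$ is too large. If $r=11$, then $\kappa_6\ge4$, so $2e\le3\hat q$. Using \eqref{eq:s}, \eqref{eq:cong} and $\gcd(\hat q,e)\mid5$, we find the following pairs $(\hat q,e)$:
\[
\begin{array}{ll}
r=11\colon&(2,3),\ (3,2),\ (4,1),\ (5,5),\ (7,3),\ (7,8);\\
r=8\colon&(3,1),\ (4,3),\ (7,4).
\end{array}
\]
The pairs $(3,1)$, $(4,1)$ and $(7,3)$ contradict the bounds on $N$ in Theorem~\ref{thm:known}.

For $(2,3)$, $(3,2)$ and $(4,3)$ we have $N>1$, and $s=1$, $s\le3$ and $s=2$, respectively. Proposition~\ref{prop:tors} applies with $k=7$ and $j=2$. It shows that $\theta=(5+Nae)/\hat q$ is an integer, where $Na\in\{3,4,5\}$. For $(3,2)$ this forces $a=5/2$, which is impossible as $\hat q=3$. For the other two pairs it forces $d=6$ and $\theta s\le10$. Then $v\le1/2$, a contradiction.

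Let $(\hat q,e)=(5,5)$. Then $\mu=12/11$ and $E^3=121/24$, and \eqref{eq:V2} gives $\hat A^3>0.03$. By the cases already treated, $\hat X$ has type (a) or (b). So there is a prime divisor $\hat D\in|\hat A|$. Let $D\sim kA$ be its transform. By \eqref{eq:main} and \eqref{eq:cong} we have $k\equiv3\pmod5$. Since $h_3=0$, we get $\theta\ge k\ge8$. Now \eqref{eq:V1} gives $1152/11>96+22$, which is false.

Let $(\hat q,e)=(7,8)$. Then $\mu=17/11$ and $s_6=2$, so $\theta\ge3$. By Lemma~\ref{lem:7}, inequality \eqref{eq:V1} gives $2312/11>180+65$, which is false.

Let $(\hat q,e)=(7,4)$. Then $d=4$, $\mu=3/2$, $s=5$ and $\hat\MMM=|5\hat A|$. If $\hat A^3=1/60$, this system contains a sum of prime divisors from $|2\hat A|$ and $|3\hat A|$. Their transforms are two components of a member of $|7A|$. This contradicts $h_1=h_2=h_3=0$. So $\B(\hat X)=(3,8,9)$, and the non-Gorenstein points of $\hat X$ are cyclic quotients. As $\theta\ge7/5$, we have $a=(7\theta-5)/4>1$. Hence $\bar f(\bar F)$ is a Gorenstein point. Thus $a$ and the multiplicity $\theta$ of $\hat E$ are integers, and so $\theta\ge3$. Now \eqref{eq:V1} gives $198>3\cdot72$, which is false.

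This proves the first assertion of Theorem~\ref{thm:main} for $q=5$. \qed

\section{$\QQ$-Fano threefolds with $\qQ(X)=4$}

Let $X$ be nonrational, with $q=4$ and $\p_2(X)\ge2$. Recall that $\p_1(X)\le1$. If $\Clt X\ne0$, then this group has order $2$, so $X$ has a point of even index. By \cite[Proposition~3.2]{I}, the indices of $\B(X)$ are then $(2^3,5,10)$ or $(2^5,5,6)$, and $h_2=2$. So in all cases we can take $\MMM=|2A|$. By \eqref{eq:main} we have $\hat q=2s+(2\beta_2-\alpha)e>2s$. Now \eqref{eq:s} gives
\begin{equation}\label{eq:4}
(\hat q,s)=(1,0),\ (3,1)\ \text{or}\ (5,2),\qquad (2m-1)\alpha e\le(2\beta_2-\alpha)e=1.
\end{equation}
In the two birational cases $\Clt{\hat X}=0$ and $\p_s(\hat X)=2$.

\subsection*{Case $\Clt X\neq0$}
A point of index $10$ gives $m=8$, which contradicts \eqref{eq:4}. So the indices are $(2^5,5,6)$. The point of index $5$ gives $\beta_2\ge3\alpha$, so $\alpha\le1/5$. If $f(E)$ has index $6$, then $\beta_2\ge1/2$ and $\beta_2\in\frac13+\ZZ$. This again contradicts \eqref{eq:4}. So $f(E)$ has index $5$. Then $e=1$, and $\hat q=3$ by \eqref{eq:cong}. The torsion class is Cartier at $f(E)$, so it gives a nonzero torsion class on $\tilde X$, and hence on $\hat X$. This is a contradiction.

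\subsection*{Case $\Clt X=0$}
All indices are odd. Let $r>1$ be the largest one. It gives $m=(r+1)/2$. By \eqref{eq:4} we have $e=1$ and $\alpha=1/r$, so $f(E)$ has index $r$.

We claim that $h_1=1$ and $h_2=2$. In the birational case this follows from $d=1$ and $\p_s(\hat X)=2$. If $\hat X$ is a surface, it follows from Lemma~\ref{lem:fib}. If $\hat X$ is a curve, then $\bar\MMM$ is the pencil of fibers. By the same lemma the reduced fibers generate $\Cl(X)$, so $|A|\ne\varnothing$. This proves the claim.

Thus $\sum b=4$ and $4A^3=2-\Sigma$, where $\Sigma=\sum_Pb_P^2/r_P$. The denominator of $A^3$ is odd, so
\begin{equation}\label{eq:mod4}
\textstyle\sum_Pb_P^2r_P\equiv2\pmod4.
\end{equation}

Let $r\equiv1\pmod4$. Then $\hat q=3$, $\mu\le4/5$, $\theta\ge2$ and $\hat A^3\le10/17$. By \eqref{eq:V1} we get $A^3<16/85$, that is, $\Sigma>106/85$. The baskets satisfying this and \eqref{eq:mod4} are $(3^2,5_2)$, $(3,5_2,7)$, and $(7_3,r')$ with $r'\equiv3\pmod4$. Only the first has $r\equiv1\pmod 4$. This is row (e).

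Let $r\equiv3\pmod4$. Then $\hat q\in\{1,5\}$, and $r\ge7$ by \eqref{eq:mod4}. Hence $\kappa_3\ge3$. If $\hat q=5$, then $s_3\le3$ and $h_3\le\p_3(X_{10})=3$. If $\hat q=1$, then $s_3=0$. In this case $h_3=3$ if $\hat X$ is a surface, and $h_3=2$ if it is a curve. So \eqref{eq:h} gives
\[
\textstyle\sum_P\max(0,3b_P-r_P)=5-h_3\ge2.
\]
Together with \eqref{eq:mod4}, this leaves $\B(X)=(7_3,r')$ with $r'\equiv3\pmod 4$. For $r'=3$ we get row (f).

Suppose that $r'\ge7$. Then $r=r'$ and $A^3\ge1/7$. If $\hat q=5$, then $\mu\le9/7$ and $\theta\ge1$. So \eqref{eq:V1} gives $81/7>12$, which is false. If $\hat q=1$, then $\mu=(r+1)/(4r)$. At the point $7_3$ we have $\mu^3E^3=2/21$. At the other point we have
\[
\mu^3E^3=\frac{(r+1)^2}{4r(3r-1)}\le\frac4{35}.
\]
Both values are less than $A^3$, which contradicts Proposition~\ref{prop:vol}. This proves the first assertion of Theorem~\ref{thm:main} for $q=4$. \qed

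\section{Nonrationality}\label{sec:ex}

It remains to prove the converse part of Theorem~\ref{thm:main}. General members of the families other than (c) are quasi-smooth $\QQ$-Fano threefolds with the stated invariants (see \cite{BS}). Very general members of (a) and (b) are not rational \cite{Ok}.

\subsection{The family (c)}
Let $X\subset\PP(1,4,5,6,7,8,9)$ be defined by the $4\times4$ Pfaffians of the skew $5\times5$ matrix with upper triangle
\[
\begin{pmatrix}
x_4&x_5&x_6&a_7\\ &a_6&x_7&x_8\\ &&x_8+a_8&x_9\\ &&&a_{10}
\end{pmatrix}.
\]
Subscripts denote degrees, and the $a_k$ are general forms in $x_1,x_4,x_5,x_6,x_7$. Where an entry is nonzero, $X$ is given by the three Pfaffians that contain this entry. For $x_4\ne0$ we can eliminate $x_8$ and $x_9$, and we obtain
\begin{equation}\label{eq:Pf}
x_4^2a_{10}+x_4x_7a_7+x_6(x_4a_8-x_5x_7+x_6a_6)=0.
\end{equation}

We check that $X$ is quasi-smooth. Varying the coefficients of $x_1^k$ in the $a_k$, we see that the chart $x_1=1$ is a general fiber of a map from the affine cone over $\operatorname{Gr}(2,5)$ to $\mathbb A^4$. So it is smooth. Now let $x_1=0$. Below, the $c_i$ are general constants.
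\begin{itemize}
\item For $x_4=1$, equation \eqref{eq:Pf} becomes $c_1x_5^2+c_2x_7^2-x_5x_6x_7+c_3x_6+c_4x_6^3=0$. This surface is smooth. Its points with $x_5=x_7=0$ give one point $\frac14(1,1,3)$ and one point $\frac12(1,1,1)$ of $X$.
\item For $x_4=0$ and $x_6\ne0$, we get the smooth surface $x_5x_7=c_4x_6^2$ in the affine cone. The stabilizers are trivial.
\item For $x_4=x_6=0$, only $x_9$ is nonzero. The local coordinates are $x_1,x_5,x_8$, so this is a point $\frac19(1,5,8)$.
\end{itemize}
So $X$ is terminal and $\QQ$-factorial, with basket $(2,4,9)$. The Pfaffians have degrees $12,\dots,16$. Their standard resolution gives $-K_X=\mathscr O_X(40-35)$ and $\mathscr O_X(1)^3=1/36$.

Finally, $X$ is cut out by four hypersurfaces in the cone over a weighted Grassmannian $W$ of dimension $6$. The first of these sections, $W'$, misses the vertex, and $W\cap W'$ is an ample divisor on both $W$ and $W'$. All these spaces are locally finite quotients of complete intersections. The Lefschetz theorem with rational coefficients gives $b_2(X)=b_2(W')=b_2(W)=1$. Thus $X$ is a $\QQ$-Fano threefold of type (c).

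\medskip
We shall degenerate (c), (d) and (e) to conic bundles of Artin--Mumford type \cite{AM}. The next lemma is the argument of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. For a rational function $g$ on a surface, let $D(g)$ be the union of the curves along which $g$ has odd order.

\begin{lemma}\label{lem:AM}
Let $Z$ be a smooth projective rational surface, and let $\xi_i=(h,g_i)\in\operatorname{Br}\CC(Z)$, $i=1,2$, be nonzero quaternion classes. Suppose that $\xi_1$ is ramified only along an irreducible curve $C$, that $\xi_2$ is unramified along $C$, and that $C\cap D(h)\cap D(g_2)=\varnothing$. Then a conic bundle over $Z$ with class $\xi_1+\xi_2$ is not rational.
\end{lemma}

\begin{proof}
Let $L$ be its function field. The kernel of $\operatorname{Br}\CC(Z)\to\operatorname{Br}L$ is generated by $\xi_1+\xi_2$. So $\xi_1$ and $\xi_2$ have the same nonzero image $\xi$. Consider a divisorial valuation of $L$ with center $x\in Z$. If $x\notin C$, then $\xi_1$ extends over $\mathscr O_{Z,x}$. If $x$ is the generic point of $C$, then $\xi_2$ does. If $x$ is a closed point of $C$, then $h$ or $g_2$ is a square in the completion of $L$. Hence $\xi$ is a nonzero unramified class.
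\end{proof}

Conic bundles over rational surfaces are rationally connected. By Lemma~\ref{lem:spec} it is enough to find a nonrational degeneration of a hypersurface model of each family.

\subsection*{Case (c)}
In \eqref{eq:Pf} put $(x_1,x_4,x_5,x_6,x_7)=(1,s,y,st,z)$, and specialize to
\[
a_6=st,\qquad a_7=z+s+1,\qquad a_8=1+2s-3s^2,\qquad a_{10}=y^2+s.
\]
Let $h=t^2-4s$, $g_1=(1+s)^2+hs$ and $g_2=1+ht$. After division by $s$ the equation is
\[
z^2-tyz+sy^2+(1+s)z+s(s+tg_1)=0.
\]
Completing squares turns it into $z'^2-hy'^2=-4sg_1g_2/h$. Since $(h,s)=(h,h)=0$, the class of this conic is $(h,g_1g_2)$.

Let $Z$ be the minimal resolution of $\PP(1,1,2)$, where $\deg t=1$ and $\deg s=2$. Then $D(h)$ consists of the curve $h=0$ and the exceptional curve. The residues of $\xi_1$ along them are $(1+s)^2$ and a constant. Both $h$ and $g_1$ have even order along the fiber at infinity. So $\xi_1$ is unramified outside $C=\{g_1=0\}$. The function field of $C$ is $\CC\bigl(s,\sqrt{s(s-1)(3s+1)}\bigr)$, and $h=-(1+s)^2/s$ is not a square in it. On $\{g_2=0\}$ we have $h=-1/t$, which is not a square in $\CC(t)$. So both classes are nonzero. Finally, $C\cap D(h)$ consists of the two points $s=-1$, $t^2=-4$, where $g_2=1$. Lemma~\ref{lem:AM} applies.

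\subsection*{Case (d)}
A general member is given by $x_2x_8=x_3x_7+f_{10}$ and $x_7x_8=f_{15}$, where the $f_k$ are forms in $x_2,x_3,x_5,y_5$. It is birational to the hypersurface $x_3x_7^2+x_7f_{10}=x_2f_{15}$. Specialize to
\[
f_{10}=2x_5y_5,\qquad f_{15}=x_2x_3(2x_5^2-y_5^2)+x_2^6x_3+x_3^5,
\]
and put $(x_2,x_3,x_5,y_5,x_7)=(t,t,t^2s,t^2y,t^3z)$. We obtain
\[
(z+sy)^2-hy^2=g_1/g_2,\qquad h=s^2-1,\quad g_1=t^2+2s^2t+1,\quad g_2=t.
\]
Take $Z=\PP^1\times\PP^1$. On $D(h)=\{s=\pm1\}$ we have $g_1=(t+1)^2$. So $\xi_1$ is unramified outside $C=D(g_1)$, and $C\cap D(h)$ misses $D(g_2)=\{t=0,\infty\}$. The function $h$ is a square neither in $\CC(C)=\CC(s,\sqrt{s^4-1})$ nor on the line $t=0$. Lemma~\ref{lem:AM} applies.

\subsection*{Case (e)}
A general member is given by $x_1x_5=f_6$ and $x_3x_5=f_8$, where the $f_k$ are forms in $x_1,x_2,x_3,y_3,x_4$. Put $(x_1,x_2,x_3,y_3,x_4)=(1,s,t,y,z)$. The resulting equation $tf_6-f_8$ can be any polynomial of weighted degree at most $9$ whose part of degree $9$ is divisible by $t$. Let
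\[
h=t,\qquad g_1=(s-1)^2+ts^2+t^2,\qquad g_2=s^2+t+t^2,\qquad B=s(s-1),
\]
and consider the conic bundle
\[
z^2=ty^2+2By+(B^2-g_1g_2)/t.
\]
Its class is $(h,g_1g_2)$. The only term of degree greater than $9$ is $-s^2t^2$. The substitution $z\mapsto z+\sqrt{-1}\,st$ removes it and brings the equation to the required form.

Take $Z=\PP^2$. The residues of $\xi_1$ along $t=0$ and along the line at infinity are $(s-1)^2$ and $(s/t)^2$. So $\xi_1$ is unramified outside the cubic $C=\{g_1=0\}$. The function $t$ is not a square in $\CC(C)=\CC\bigl(t,\sqrt{t(1+t+t^2)}\bigr)$, and it has simple poles on the conic $D(g_2)$. So both classes are nonzero. The set $C\cap D(h)$ consists of the point $(s,t)=(1,0)$ and the two coordinate points at infinity. None of them lies on the conic. Lemma~\ref{lem:AM} applies.

\subsection*{Case (f)}
A general member is given by $x_1x_7=f_8$ and $x_3x_7=f_{10}$, where the $f_k$ do not involve $x_7$. It is birational to the hypersurface $x_3f_8=x_1f_{10}$ in $\PP(1,2,3,4,5)$. For $f_8=0$ one component is a very general $X_{10}$, which is rationally connected and not rational.

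This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Proof of Proposition~\ref{prop:list}}

\subsection*{Step 1}
The pair $(h_1,h_2)$ is $(1,1)$, $(0,0)$ or $(0,1)$. Hence $(\sigma,\delta)$ is $(3,1)$, $(6,2)$ or $(7,3)$. Inequality \eqref{eq:KM} implies
\begin{equation}\label{eq:A1}
\textstyle0<8\bigl(\delta-\sum b^2/r\bigr)<24-\sum\bigl(r-\frac1r\bigr).
\end{equation}

\subsection*{Step 2}
The function $h_k$, $k\ge0$, is a quasi-polynomial of period prime to $5$. So the rational function $R(t)=(1-t^5)\sum h_kt^k$ vanishes at the primitive fifth roots of unity. For $k\in\ZZ$ and $0\le x\le1$ put $\langle k+x\rangle=(1-x)t^k+xt^{k+1}$. By \eqref{eq:h},
\[
\frac{(1-t)^2}{t}R(t)=\frac1t-t+\frac{\delta}{1-t}-\frac{\delta+\sigma}2-\sum_P\frac{b}{1-t^r}\sum_{j=1}^b\langle jr/b\rangle.
\]
Let $\psi$ be the Dirichlet character modulo $5$ with $\psi(2)=i=\sqrt{-1}$. Extend it to $\mathbb R$ by linear interpolation between consecutive integers. Take the linear combination of evaluations at the primitive fifth roots $\zeta$ that sends $t^k$ to $\psi(k)$. Using $1/(1-\zeta)=-\frac15\sum_{l=0}^4l\zeta^l$, we obtain
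\begin{equation}\label{eq:A2}
\sum_PG(b,r)=\delta-3+i,\qquad\text{where}\quad G(b,r)=\frac{i-3}{10}\sum_{j=1}^{5b}j\,\psi(jr/b).
\end{equation}
The function $G(b,r)$ is odd and $5b$-periodic in $r$, and $G(1,r)=\psi(r)$. The other values that we need follow from this table.
\begin{center}\small
\begin{tabular}{|c|l|l|}
\hline
$b$&$r$&$G(b,r)$\\\hline
$2$&$1,\ 3$&$4,\ \ 1-i$\\
$3$&$1,\ 2,\ 4,\ 7$&$9,\ \ 4+i,\ \ 1,\ \ -1+6i$\\
$4$&$1,\ 3,\ 7,\ 9$&$16,\ \ 5-i,\ \ 6i,\ \ -1+5i$\\
$5$&$3,\ 4,\ 6,\ 7,\ 8,\ 9,\ 11,\ 12$&$8-i,\ \ 5,\ \ 5,\ \ 2+i,\ \ 3-6i,\ \ 5i,\ \ 5i,\ \ -3+16i$\\
$6$&$7,\ 11,\ 13$&$5+i,\ \ 1+5i,\ \ 4i$\\
$7$&$11,\ 12,\ 13,\ 16,\ 17$&$4-5i,\ \ -1+16i,\ \ 1+4i,\ \ -1+10i,\ \ -6+31i$\\\hline
\end{tabular}
\end{center}

\subsection*{Step 3}
Fix the points with $b\ge2$. They have $r\ge7$, so there are at most three of them. They determine the number $n$ of points with $b=1$. By \eqref{eq:A2} they also determine the sum $z$ of $\psi(r)$ over these $n$ points. We must have $|\operatorname{Re}z|+|\operatorname{Im}z|\le n$. Also, each of the $n$ points adds at least $3/2$ to $\sum(r-\frac1r)$, which is less than $24$. This leaves the following collections of points with $b\ge2$:
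\[
\begin{array}{ll}
\sigma=3\colon&\varnothing,\ 7_2,\ 17_2;\\
\sigma=6\colon&\varnothing,\ 7_2,\ 9_2,\ 13_2,\ 17_2,\ 11_3,\ 19_3,\ (7_2,7_2),\ (7_2,13_2),\ (9_2,11_2),\ (7_2,11_3);\\
\sigma=7\colon&\varnothing,\ 7_2,\ 9_2,\ 11_2,\ 13_2,\ 11_3,\ 17_3,\\
&(7_2,7_2),\ (7_2,11_2),\ (7_2,11_3),\ (7_3,8_3),\ (7_3,11_4).
\end{array}
\]

\subsection*{Step 4}
For each collection, write $z$ as a sum of $n$ terms from $\{i,-i,-1,1\}$. These terms correspond to the indices $2$, $3$, $4$, $6$, each of which may be increased by a multiple of $5$. Keep the baskets with $\sum b^2/r<\delta$ and $\sum(r-\frac1r)<24$. We get the eighteen baskets of Proposition~\ref{prop:list} and the following nine:
\[
\begin{array}{ll}
\sigma=3\colon&(4,17_2);\\
\sigma=6\colon&(2^2,4^2,13_2),\ (2,4,6,11_3),\ (3,6,7_2,7_2),\ (6,7_2,11_3);\\
\sigma=7\colon&(2^2,3^2,6,7_2),\ (2^3,3,4,13_2),\ (2^2,3,6,11_3),\ (7,7_3,8_3).
\end{array}
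\]
These nine violate \eqref{eq:A1}. The values of $A^3$ and $h_k$ follow from the definition of $\delta$ and from \eqref{eq:h}. \qed

\end{document}
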